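\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Lebesgue points of the Brjuno function]{The exact rate of convergence at the Lebesgue points of the Brjuno function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}
{\footnotesize Balazard and Martin proved that the Lebesgue points of the Brjuno function $\Phi$ are the Brjuno numbers. We determine, up to absolute constants, the $L^p$ mean of $|\Phi-\Phi(x)|$ near $x$, for every Brjuno number $x$, every scale and every $p\ge1$. A necessary and sufficient integral test identifies the Frostman conditions under which Lebesgue measure may be replaced by a singular measure. We also give an asymptotic equivalent for the $L^p$ modulus of continuity of $\Phi$; for $p=1$ this answers a question of Balazard and Martin.}
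\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}
{\footnotesize Brjuno function, Lebesgue points, Mean oscillation, Frostman measures, Continued fractions.}
\end{quote}

\section{Introduction}

Let $x=[a_0;a_1,a_2,\dots]$ be an irrational number, with convergents $r_k=p_k/q_k$ ($k\ge0$). Put $\beta_{-1}=1$ and, for $k\ge0$,
\[
\beta_k=|q_kx-p_k|,\qquad \alpha_k=\beta_k/\beta_{k-1},\qquad \gamma_k=\beta_{k-1}\log(1/\alpha_k).
\]
The numbers $\alpha_k$ form the orbit of the fractional part of $x$ under the Gauss map. The Brjuno function is the $1$-periodic function
\[
\Phi(x)=\sum_{k\ge0}\gamma_k(x),
\]
and $x$ is a Brjuno number if $\Phi(x)<\infty$, as is the case almost everywhere. By a theorem of Yoccoz \cite{Yo}, this is the exact condition for $e^{2i\pi x}z+z^2$ to be linearizable at $0$. Marmi, Moussa and Yoccoz \cite{MMY1} showed that $\Phi$, although unbounded on every interval, has bounded mean oscillation.

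For a segment $I$ and $1\le p<\infty$, write
\[
\|u\|_{p,I}=\Big(\frac1{|I|}\int_I|u(t)|^p\,dt\Big)^{1/p},\qquad \osc_p(u,I)=\inf_{c\in\R}\|u-c\|_{p,I},
\]
and let
\[
D_p(x,h)=\|\Phi-\Phi(x)\|_{p,[x-h/2,\,x+h/2]}.
\]
The main theorem of Balazard and Martin \cite{BM} states that $D_1(x,h)\to0$ as $h\to0$ if and only if $x$ is a Brjuno number. Jaffard and Martin \cite{JM} made it quantitative: the supremum of the $\sigma$ such that $D_p(x,h)=O(h^\sigma)$ is the reciprocal of the irrationality exponent of $x$. They also proved that $D_1(x,h)$ is never $o(\sqrt h)$, and that it is $O(\sqrt h)$ exactly when $x$ is badly approximable. These results do not give the size of $D_p(x,h)$ at a prescribed scale, and at a Liouville number the exponent is $0$ and provides no rate.

\medskip

Our main result gives this size in all cases. Let $q(r)$ be the denominator of the rational number $r$. For $0<h\le1$ and a segment $I$ of length $h$, put
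\begin{align*}
S(x,h)&=\sum_{k\ge0}\frac1{q_k}\log\big(1+a_{k+1}\min(1,hq_k^2)\big),\\
M_p(I)&=\sup_{r\in\Q}m_p(r,I),\qquad m_p(r,I)=\frac1{q(r)}\min\Big(p,\ \log\Big(1+\frac h{\dist(r,I)}\Big)\Big),
\end{align*}
where $m_p(r,I)=p/q(r)$ if $r\in I$.

\begin{theo}\label{T1}
Let $I$ be a segment of length $h\le1$, let $x\in I$ be a Brjuno number, and let $p\ge1$. Then, with absolute constants,
\begin{align*}
(i)\quad&\|\Phi-\Phi(x)\|_{1,I}\asymp S(x,h),\\
(ii)\quad&\osc_p(\Phi,I)\asymp M_p(I)\gg\sqrt h,\\
(iii)\quad&\|\Phi-\Phi(x)\|_{p,I}\asymp S(x,h)+M_p(I).
\end{align*}
\end{theo}

The series $S(x,1)$ converges exactly when $x$ is a Brjuno number, and then $S(x,h)\to0$ by dominated convergence. So the fact that Brjuno numbers are Lebesgue points is contained in $(i)$. Since $M_p\le pM_1$, the theorem also gives $\|\Phi-\Phi(x)\|_{p,I}\ll pS(x,h)$, that is,
\[
\frac1h\int_I\exp\Big(c\,\frac{|\Phi(t)-\Phi(x)|}{S(x,h)}\Big)dt\le2
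\]
for an absolute $c>0$. The next statement settles the endpoint in the theorem of Jaffard and Martin for every exponent, and gives the almost sure rate.

\begin{cor}\label{C1}
Let $p\ge1$.

$(i)$ Let $x$ be a Brjuno number and $0<\sigma\le1/2$. Then $D_p(x,h)=O(h^\sigma)$ if and only if $\inf_{r\in\Q}q(r)^{1/\sigma}|x-r|>0$.

$(ii)$ Let $\theta:[1,\infty)\to[1,\infty)$ be nondecreasing. For almost every $x$,
\[
\limsup_{h\to0}\frac{D_p(x,h)}{\sqrt h\,\theta(1/h)}=0\ \text{ or }\ \infty,
\]
according as $\int_1^\infty y^{-1}\theta(y)^{-2}dy$ converges or diverges.
\end{cor}

Our second result is the local expansion behind Theorem \ref{T1}. Throughout the paper we set
\[
N=h^{-1/2},\qquad K=\max\{k:\ q_k(x)\le N\},\qquad T=\sum_{k>K}\frac{\log a_{k+1}(x)}{q_k(x)}.
\]

\begin{theo}\label{T2}
Let $x$ be a Brjuno number and $0<h\le1$. For irrational $t\in[x-h,x+h]$,
\[
\Phi(t)-\Phi(x)=\frac1{q_K}\log\Big|\frac{x-r_K}{t-r_K}\Big|-T+\sqrt h\,R(t),
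\]
where $R\ge-C$, and the set where $|R|>v$ has measure at most $Che^{-cv}$ for all $v\ge0$. The constants $c,C>0$ are absolute.
\end{theo}

The order $\sqrt h$ of the remainder cannot be lowered at any $x$ (see \S\ref{Sfirst}).

Thirdly, we ask how singular the averaging measure may be. Call \emph{gauge} a continuous, nondecreasing, concave function $f\not\equiv0$ on $[0,\infty)$ with $f(0)=0$. Let $\mathcal M_f$ be the set of probability measures $\nu$ on $[-1,1]$ such that, for some $A$, $\nu(J)\le Af(|J|)$ for all intervals $J$. Put
\[
w_p(v)=v\quad(1\le p<2),\qquad w_2(v)=v\log v,\qquad w_p(v)=v^{p-1}\quad(p>2).
\]

\begin{theo}\label{T3}
Let $f$ be a gauge and $p\ge1$.

$(i)$ If $\int_2^\infty w_p(v)f(e^{-v})\,dv<\infty$, then for every $\nu\in\mathcal M_f$, every Brjuno number $x$ and $0<h\le1$,
\[
\Big(\int|\Phi(x+hs)-\Phi(x)|^p\,d\nu(s)\Big)^{1/p}\ll_{\nu,p}S(x,h).
\]
In particular the left-hand side tends to $0$ with $h$.

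$(ii)$ If the integral diverges, then for every $x\in\R$ there is $\nu\in\mathcal M_f$ such that $\int\Phi(x+hs)^p\,d\nu(s)=\infty$ for all $h=2/n$, $n\ge1$.
\end{theo}

When $f(\rho)=(\log1/\rho)^{-\sigma}$ near $0$, the condition reads $\sigma>\max(2,p)$. The exponent $2$ is known to be critical for the logarithmic Hausdorff measures and capacities of the set of non-Brjuno numbers, by the work of Sadullaev and Rakhimov \cite{SR} and of Bazarbaev and Rakhimov \cite{BR}. Those papers concern the finiteness of $\Phi$, not its averages.

Finally, consider the $L^p$ modulus of continuity
\[
\omega_p(h)=\sup_{0<h'\le h}\|\Phi(\cdot+h')-\Phi\|_{L^p(0,1)}.
\]
The asymptotic behaviour of $\omega_1$ is the first open question in the last section of \cite{BM}. Let $\mathcal L$ be the space of lattices of covolume $1$ in $\R^2$, with its invariant probability measure $\mu$. In \S\ref{Slat} we define a function $F$ on $\mathcal L\times[-1,1]$ by an explicit series.

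\begin{theo}\label{T4}
Put $\kappa_p=\int_\R\big|\log|1+1/u|\big|^pdu$. As $h\to0$,
\begin{align*}
\omega_p(h)&\sim C_p\sqrt h,\quad\text{where } 0<C_p=\|F(\cdot,1)\|_{L^p(\mu)}<\infty&&(1\le p<2),\\
\omega_2(h)&=\sqrt{3h\log(1/h)}+O(\sqrt h),\\
\omega_p(h)&=\Big(\kappa_p\frac{\zeta(p-1)}{\zeta(p)}\,h\Big)^{1/p}+O_p(\sqrt h)&&(p>2).
\end{align*}
Moreover, if $x$ is uniformly distributed in $[0,1]$, then $D_1(x,h)/\sqrt h$ converges in law to $\int_{-1/2}^{1/2}|F(\Lambda,s)|\,ds$, where $\Lambda$ has law $\mu$.
\end{theo}

From \cite{BM} we take the principle of treating the first terms of the series through their derivatives and the last ones through their size. As in \cite{JM}, lower bounds come from the logarithmic singularities at the rationals. However, we index the terms by rationals, in the spirit of the modular sums of \cite{MMY2}, and sort them by denominator instead of by depth. This is what removes all losses.

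In \S\ref{Sgen} we estimate means of a logarithm. In \S\ref{Scf} we recall continued fractions and write $\Phi$ as a sum over $\Q$, and in \S\ref{Ssums} we bound the parts of this sum. Theorem \ref{T2} is proved in \S\ref{ST2}, Theorem \ref{T1} and its corollary in \S\ref{ST1}, Theorem \ref{T3} in \S\ref{ST3} and Theorem \ref{T4} in \S\ref{ST4}. Some questions are collected in \S\ref{SQ}.

Implied constants are absolute unless a dependence is indicated. Segments have positive length, and $\log^+=\max(\log,0)$.

\section{Generalities}\label{Sgen}

The seminorm $\osc_p(u,I)$ is nondecreasing in $p$, and agrees within a factor $2$ with $\big(|I|^{-2}\iint_{I^2}|u(t)-u(t')|^pdt\,dt'\big)^{1/p}$. If $J_1,\dots,J_n\subset I$ are non-overlapping segments of total length $\lambda|I|$, then
\begin{equation}\label{sub}
\osc_p(u,I)\ge\lambda^{1/p}\min_j\osc_p(u,J_j)\ge\lambda\min_j\osc_p(u,J_j).
\end{equation}
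For constants $c,c'$ we have $|c-c'|\le\|u-c\|_{1,I}+\|u-c'\|_{p,I}$, whence
\begin{equation}\label{split}
\|u-c\|_{p,I}\asymp\|u-c\|_{1,I}+\osc_p(u,I).
\end{equation}

\begin{lem}\label{Llog}
For $r\in\R$, $p\ge1$ and a segment $I$ of length $h$,
\[
\osc_p(\log|\cdot-r|,I)\asymp\min\big(p,\ \log(1+h/\dist(r,I))\big).
\]
\end{lem}

\begin{proof}
By affine invariance take $r=0$ and $h=1$. Let $\lambda$ be the right-hand side. Suppose first that $I=[d,d+1]$ with $d\ge0$. On $I$,
\[
0\le\log\frac{d+1}t\le\min\Big(\log\Big(1+\frac1d\Big),\ \log\frac1{t-d}\Big),
\]
which gives the upper bound since $\Gamma(p+1)^{1/p}\ll p$. Put $\varepsilon=e^{-p}/4$. The values of $\log t$ on $[d,d+\varepsilon]$ and on $[d+\frac12,d+1]$ differ by at least
\[
\log\Big(1+\frac1{4(d+\varepsilon)}\Big)\ge\log\Big(1+\min\Big(\frac1{8d},\frac{e^p}2\Big)\Big)\ge\frac\lambda8.
\]
Hence the oscillation is at least $\varepsilon^{1/p}\lambda/16\gg\lambda$. The case $I\subset(-\infty,0]$ is symmetric. If $0$ is interior to $I$, the upper bound follows from $I\subset[-1,1]$, and the lower bound from \eqref{sub} applied to $[0,\frac12]$ or $[-\frac12,0]$.
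\end{proof}

\begin{lem}\label{Linc}
Let $d=|x-r|>0$, $h>0$ and $\ell(t)=\log(|t-r|/d)$.

$(i)$ If $\nu$ is a probability measure on $[-1,1]$ and $\|\log|\cdot-s_0|\|_{L^p(\nu)}\le B$ for all $|s_0|\le2$, then
\[
\|\ell(x+h\,\cdot)\|_{L^p(\nu)}\ll(1+B)\log(1+h/d).
\]

$(ii)$ If $I\ni x$ has length $h$ and $\tau\ge0$, then $\|\ell+\tau\|_{1,I}\asymp\log(1+h/d)+\tau$.
\end{lem}

\begin{proof}
$(i)$ If $h\le d/2$, then $|\ell(x+hs)|\le2h/d$. Otherwise $\ell(x+hs)=\log|s-s_0|+\log(h/d)$, with $s_0=(r-x)/h\in[-2,2]$.

$(ii)$ By $(i)$, $\|\ell\|_{1,I}\ll\log(1+h/d)$, which gives the upper bound. If $h\ge16d$, the lower bound holds because $\ell\ge\log(h/4d)$ on at least half of $I$. If $h<16d$, Lemma \ref{Llog} gives $\|\ell+\tau\|_{1,I}\gg\log(1+h/d)$, and we conclude with $\tau\le\|\ell+\tau\|_{1,I}+\|\ell\|_{1,I}$.
\end{proof}

\section{Continued fractions}\label{Scf}

\subsection{Partial quotients and convergents}
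The following facts are classical \cite{Kh}. For $k\ge0$, with $q_{-1}=0$,
\begin{gather}
q_k\beta_{k-1}+q_{k-1}\beta_k=1,\qquad \frac1{2q_{k+1}}\le\beta_k\le\frac1{q_{k+1}},\qquad |x-r_k|\asymp\frac1{a_{k+1}q_k^2},\label{cf1}\\
q_{k+2}\ge2q_k,\qquad \beta_{k+2}\le\frac{\beta_k}2,\qquad \sum_{j\le k}q_j\le4q_k,\qquad\sum_{j\ge k}\frac1{q_j}\le\frac4{q_k}.\label{cf2}
\end{gather}
Since $a_{k+1}=\lfloor1/\alpha_k\rfloor$ and $\alpha_k\log(1/\alpha_k)$ is bounded,
\begin{equation}\label{gam}
\gamma_k=\frac{\log(1/\alpha_k)}{q_k+\alpha_kq_{k-1}}=\frac{\log a_{k+1}+O(1)}{q_k}.
\end{equation}
Distinct rationals $r,r'$ are at least $1/(q(r)q(r'))$ apart. Therefore, if $q(r')\le Q$ and $\rho>0$,
\begin{equation}\label{count}
\#\{r\ne r':\ q(r)\le Q,\ |r-r'|\le\rho\}\le2\rho Q^2.
\end{equation}

\begin{lem}\label{Lsep}
If $r\ne r_K$ and $q=q(r)\le N$, then $|x-r|\ge1/(2qN)$.
\end{lem}

\begin{proof}
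If $r$ is not a convergent of $x$, then $|x-r|\ge1/(2q^2)$ by Legendre's theorem. If $r=r_k$, then $k<K$, so $q_{k+1}\le N$ and \eqref{cf1} applies.
\end{proof}

\begin{lem}\label{LS}
For every Brjuno number $x$ and $0<h\le1$,
\[
S(x,h)\asymp\frac1{q_K}\log\Big(1+\frac h{|x-r_K|}\Big)+T+\sqrt h.
\]
\end{lem}

\begin{proof}
By \eqref{cf2}, the terms of $S$ with $k<K$ contribute at most $h\sum_{k<K}q_{k+1}\le4\sqrt h$, and those with $k>K$ contribute between $T$ and $T+4\sqrt h$. By \eqref{cf1}, the term $k=K$ is comparable to the first term on the right. As $a_{K+1}q_K\ge q_{K+1}/2>N/2$, it is also at least $q_K^{-1}\log(1+q_K/(2N))\gg\sqrt h$.
\end{proof}

\subsection{The function $\Phi$ as a sum over the rationals}
For $0\le y\le1$ and $u>0$, define
\[
G(y,u)=\begin{cases}(1-yu)\log\dfrac{1-yu}u&\text{if }u\le\dfrac1{1+y},\\[2mm] 0&\text{otherwise,}\end{cases}
\qquad G(y,-u)=G(1-y,u).
\]
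This function is nonnegative and continuous on $[0,1]\times(\R\setminus\{0\})$. For $r=b/q$ in lowest terms, let $q^*$ be defined by $bq^*\equiv-1\pmod q$ and $0\le q^*<q$, and put
\[
g_r(t)=\frac1q\,G\Big(\frac{q^*}q,\ q^2(t-r)\Big).
\]

\begin{prop}\label{Psum}
Let $t$ be irrational. Then $g_r(t)=\gamma_k(t)$ if $r=r_k(t)$, and $g_r(t)=0$ if $r$ is not a convergent of $t$. Consequently $\Phi(t)=\sum_{r\in\Q}g_r(t)$.
\end{prop}

\begin{proof}
The number $r$ has two expansions $[b_0;b_1,\dots,b_k]$, one with $k$ even and one with $k$ odd. The irrationals whose expansion begins with one of these fill an interval with endpoint $r$ and length $1/(q(q+q_{k-1}))$. It lies to the right of $r$ for even $k$, and to the left for odd $k$. The identity $p_kq_{k-1}-q_kp_{k-1}=(-1)^{k-1}$ gives $q_{k-1}=q^*$ in the first case and $q_{k-1}=q-q^*$ in the second. With $y=q_{k-1}/q$ and $u=q^2|t-r|$, the interval is given by $u<1/(1+y)$. On it $\beta_k=u/q$, and $\beta_{k-1}=(1-yu)/q$ by \eqref{cf1}. Thus $\gamma_k=G(y,u)/q$.
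\end{proof}

\begin{prop}\label{Pg}
Let $q=q(r)$. Away from $r$, the function $g_r$ is continuous and piecewise $C^1$, and
\begin{gather}
\frac1{2q}\log\frac1{2q^2|t-r|}\le g_r(t)\le\frac1q\log^+\frac1{q^2|t-r|},\label{size}\\
|g_r'(t)|\le\frac2{q|t-r|},\qquad\text{and}\qquad |g_r'(t)|\ge\frac1{q|t-r|}\ \text{ if }q^2|t-r|<\frac12.\label{der}
\end{gather}
If $q^2h\le1$, $|t-x|\le h$ and $t,x\ne r$, then
\begin{equation}\label{model}
\Big|g_r(t)-g_r(x)-\frac1q\log\Big|\frac{x-r}{t-r}\Big|\Big|\le5\sqrt h.
\end{equation}
\end{prop}

\begin{proof}
For $0<u<1/(1+y)$ we have $\frac12\le1-yu\le1$, which gives \eqref{size}. In the same range,
\[
-\partial_uG=\frac1u+y\log\frac{1-yu}u,\qquad0\le y\log\frac{1-yu}u\le u^{-1/2}\le\frac1u,
\]
which gives \eqref{der}. It also follows that $G(y,u)+\log|u|$ extends continuously to $u=0$, and that its derivative is bounded by $2+|u|^{-1/2}$ in absolute value. The left-hand side of \eqref{model} is thus at most
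\[
\Big|\int_x^t\big(2q+|z-r|^{-1/2}\big)dz\Big|\le2qh+2\sqrt{2h}\le5\sqrt h.\qedhere
\]
\end{proof}

\section{Estimates for sums of the functions $g_r$ on an interval}\label{Ssums}

\subsection{The case of distant rationals}

\begin{prop}\label{Plip}
Let $I$ be a segment and $L>0$. Let $\mathcal R$ be a set of rationals $r$ satisfying $q(r)\dist(r,I)\ge1/L$. Then $\sum_{r\in\mathcal R}g_r$ is $8L$-Lipschitz on $I$.
\end{prop}

\begin{proof}
By \eqref{size}, a term which does not vanish on $I$ has $q(r)\le L$ and $\dist(r,I)\le1$. The sum is therefore finite, continuous and piecewise $C^1$ on $I$. By Proposition \ref{Psum} and \eqref{der}, its derivative at an irrational $t$ is bounded by the sum of $2/\beta_k(t)$ over the $k$ such that $\beta_k(t)\ge1/L$. This is at most $8L$, since $\beta_{k+2}\le\beta_k/2$.
\end{proof}

\subsection{The case of large denominators}
For real $L>0$ put
\[
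U_L=\sum_{q(r)\ge L}g_r.
\]

\begin{prop}\label{Ptail}
Let $f$ be a gauge, $J$ a segment of length $L^{-2}$, and $\nu$ a probability measure on $J$ such that $\nu(J')\le f(L^2|J'|)$ for all intervals $J'$. There is an absolute constant $C$ such that
\begin{equation}\label{tail}
\nu\{U_L>C\delta/L\}\ll\frac1{\delta^2}\int_\delta^\infty vf(e^{-v})\,dv\qquad(\delta\ge1).
\end{equation}
In particular, for every segment $I$ with $|I|\ge L^{-2}/16$,
\begin{equation}\label{tailp}
\|U_L\|_{p,I}\ll p/L\qquad(p\ge1).
\end{equation}
\end{prop}

\begin{proof}
Since $\nu$ has no atoms, we need only consider irrational $t\in J$. Say that $r$ has \emph{level} $i\ge0$ if $2^iL\le q(r)<2^{i+1}L$. By \eqref{cf2}, $t$ has at most two convergents of each level. The convergents of level $i$ of the points of $J$ lie within $L^{-2}$ of $J$ and are $(2^{i+1}L)^{-2}$-separated, so there are $O(4^i)$ of them in all.

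Call a convergent $r$ of $t$, of level $i$, \emph{close} if $q(r)^2|t-r|\le2^{-i}$. By \eqref{size}, those which are not close contribute $\ll\sum_ii2^{-i}/L\ll1/L$ to $U_L(t)$. List the close ones in their natural order as $r^{(1)},r^{(2)},\dots$, with levels $i_1\le i_2\le\cdots$, and put $i_0=0$. If
\[
g_{r^{(n)}}(t)\le3\delta\,2^{-i_{n-1}/4}/L\qquad\text{for all }n,
\]
then $U_L(t)\le C\delta/L$, with $C$ absolute.

Suppose instead that this fails for some $n$, and write $r=r^{(n)}$, $i=i_n$, $j=i_{n-1}\le i$. By \eqref{size},
\[
|t-r|<L^{-2}e^{-3v_{ij}},\qquad\text{where }v_{ij}=\delta\,2^{i-j/4}\ge\delta\ge1.
\]
This places $t$ in an interval centred at $r$ of $\nu$-measure at most $f(e^{-2v_{ij}})$.

For given $(i,j)$, only $O(4^i2^{-j})$ rationals $r$ can occur in this way. This is clear if $j=0$. If $j\ge1$, there are $O(4^j)$ choices for $r'=r^{(n-1)}$. Since $r'$ is close and $r$ is a later convergent,
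\[
0<|r-r'|\le2|t-r'|\le2\cdot8^{-j}L^{-2},
\]
so \eqref{count} leaves $O(4^i8^{-j})$ choices of $r$ for each $r'$.

Now $4^i2^{-j}=\delta^{-2}2^{-j/2}v_{ij}^2$ and $v^2f(e^{-2v})\le\int_v^{2v}uf(e^{-u})du$. Hence
\[
\nu\{U_L>C\delta/L\}\ll\frac1{\delta^2}\sum_{j\ge0}2^{-j/2}\sum_{i\ge j}\int_{v_{ij}}^{2v_{ij}}uf(e^{-u})\,du.
\]
As $v_{i+1,j}=2v_{ij}$, this proves \eqref{tail}.

For normalized Lebesgue measure we may take $f(\rho)=\rho$, and the bound in \eqref{tail} is $O(e^{-\delta})$. This gives $\|U_L\|_{p,J}\ll p/L$. We obtain \eqref{tailp} by covering $I$ with $O(L^2|I|)$ such segments.
\end{proof}

\section{Behaviour of $\Phi$ near a Brjuno number and proof of Theorem \ref{T2}}\label{ST2}

\begin{prop}\label{Pexp}
Let $x$ be a Brjuno number and $0<h\le1$. For irrational $t\in[x-h,x+h]$,
\[
\Phi(t)-\Phi(x)=\frac1{q_K}\log\Big|\frac{x-r_K}{t-r_K}\Big|-T+V(t)+O(\sqrt h),\qquad0\le V\le U_{N/4}.
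\]
\end{prop}

\begin{proof}
We split $\sum_r(g_r(t)-g_r(x))$ into three parts. The term $r=r_K$ is given by \eqref{model}.

If $r\ne r_K$ and $q=q(r)<N/4$, Lemma \ref{Lsep} gives
\[
q\dist(r,[x-h,x+h])\ge\frac1{2N}-qh\ge\frac1{4N}.
\]
By Proposition \ref{Plip}, these terms contribute at most $32Nh=32\sqrt h$ in absolute value.

Let $V$ be the sum of the remaining $g_r$, so that $0\le V\le U_{N/4}$. The number $V(x)$ is the sum of the $\gamma_k(x)$ with $k\ne K$ and $q_k\ge N/4$. If such a $k$ is less than $K$, then $a_{k+1}\le q_{k+1}/q_k\le4$. Hence $V(x)=T+O(\sqrt h)$ by \eqref{gam} and \eqref{cf2}.
\end{proof}

Theorem \ref{T2} follows on applying \eqref{tail} with $L=N/4$ to normalized Lebesgue measure on $[x-8h,x+8h]$.

\section{Proof of Theorem \ref{T1} and of Corollary \ref{C1}}\label{ST1}

\subsection{A first comparison}\label{Sfirst}
For every segment $I$ of length $h\le1$, we have
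\begin{equation}\label{rough}
\osc_p(\Phi,I)+p\sqrt h\asymp M_p(I)+p\sqrt h.
\end{equation}
Indeed, by Theorem \ref{T2} and Lemma \ref{Llog}, the left-hand side is comparable to $m_p(r_K,I)+p\sqrt h$ for every Brjuno number $x\in I$. Let $r$ be any rational and $q=q(r)$. If $q>N$ or $\dist(r,I)\ge1/(2qN)$, then $m_p(r,I)\le2p\sqrt h$. Otherwise some Brjuno number $x\in I$ satisfies $|x-r|<1/(2qN)$, and for this $x$ we have $r=r_K$ by Lemma \ref{Lsep}. This proves \eqref{rough}.

It follows that there is an absolute $c_0\in(0,1]$ with the following property. If a segment $J$ contains a rational of denominator at most $q$, and $|J|\le c_0/q^2$, then
\begin{equation}\label{peak}
\osc_p(\Phi,J)\gg p/q.
\end{equation}

This already shows that the remainder in Theorem \ref{T2} has the right order. Take $h=2/q_k^2$ with $k\ge2$, so that $K<k$. Let $J\subset[x-h,x+h]$ be the segment of length $\varepsilon/q_k^2$ centred at $r_k$, where $\varepsilon\le c_0$. Since $|r_k-r_K|\ge1/(q_kq_K)$, the explicit terms in Theorem \ref{T2} vary by at most $2\varepsilon/q_k$ on $J$. For a small absolute $\varepsilon$, \eqref{peak} gives $\|R\|_{1,J}\gg1$, and $|J|\asymp h$.

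\subsection{Proof of $(ii)$}
We must remove the terms $p\sqrt h$ from \eqref{rough}. Let $Q$ be the least denominator of a rational in $I$, so that $M_p(I)\ge p/Q$.

\smallskip
\emph{First case: $Q^2h\le4$.} Choose $J\subset I$ of length $c_0h/4$ containing a rational of denominator $Q$. By \eqref{peak} and \eqref{sub}, $\osc_p(\Phi,I)\gg p/Q$. Since $p/Q\ge p\sqrt h/2$, assertion $(ii)$ follows from \eqref{rough}.

\smallskip
\emph{Second case: $Q^2h>4$.} The segment $I$ lies strictly between two consecutive Farey fractions $r'=b'/q'$ and $r''=b''/q''$ of order $Q-1$, named so that $q'\le q''$. Their mediant is the unique rational of least denominator between them. So it belongs to $I$, and $q'+q''=Q$. We first show that
\begin{equation}\label{E}
E:=p/Q+Qh\ll\min\big(\osc_p(\Phi,I),\,M_p(I)\big).
\end{equation}

The fractions $z_j=(b''+jb')/(q''+jq')$, $j\ge1$, move monotonically from the mediant towards $r'$. They satisfy $|z_j-z_{j+1}|\le Q^{-2}$ and $|z_j-r'|=1/(q'q(z_j))$. Since
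\[
|z_1-r''|=\frac1{Qq''}\le\frac2{Q^2}<\frac h2,
\]
$I$ contains the segment of length $h/2$ going from $z_1$ towards $r'$. At least $Q^2h/4$ of the $z_j$ lie within $h/4$ of $z_1$. For these, $|z_j-r'|\ge|z_1-r'|/2$, that is, $q(z_j)\le2Q$. Attach to each of them the segment of length $c_0/(4Q^2)$ going from $z_j$ towards $r'$. These segments lie in $I$, do not overlap, and have total length at least $c_0h/16$. By \eqref{peak} and \eqref{sub},
\begin{equation}\label{pQ}
\osc_p(\Phi,I)\gg p/Q.
\end{equation}
Next, with $d=\dist(r',I)$ we have $d+h\le1/(q'q'')$, so
\[
M_1(I)\ge m_1(r',I)\ge\frac h{q'(d+h)}\ge q''h\ge\frac{Qh}2\ge\sqrt h.
\]
By \eqref{rough} with $p=1$, there is an absolute $C$ such that
\[
Qh\le C\osc_1(\Phi,I)+C\sqrt h\le C\osc_1(\Phi,I)+\frac{Qh}2+\frac{C^2}{2Q}.
\]
With \eqref{pQ} for $p=1$, this gives $Qh\ll\osc_1(\Phi,I)$, and \eqref{E} follows.

We now sort the rationals. Those with $q(r)\ge Q/3$ have $m_p(r,I)\le3p/Q$, and $\|U_{Q/3}\|_{p,I}\ll p/Q$ by \eqref{tailp}. If $q(r)<Q/3$ and $r\ne r'$, then one of $r',r''$ separates $r$ from $I$, so $q(r)\dist(r,I)\ge1/Q$. Such $r$ have $m_p(r,I)\le Qh$, and the sum of the corresponding $g_r$ varies by at most $8Qh$ on $I$, by Proposition \ref{Plip}.

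If $q'\ge Q/3$, no rational is left, and both sides of $(ii)$ are comparable to $E$. If $q'<Q/3$, only $r'$ is left, and $q'^2|t-r'|<q'/q''<1/2$ on $I$. By \eqref{der}, the increments of $g_{r'}$ on $I$ are then comparable in absolute value to those of $(\log|t-r'|)/q'$. So $\osc_p(g_{r'},I)\asymp m_p(r',I)$ by Lemma \ref{Llog}, and
\[
\osc_p(\Phi,I)+E\asymp m_p(r',I)+E\asymp M_p(I)+E.
\]
In view of \eqref{E}, this proves $(ii)$.

\subsection{Proof of $(i)$ and $(iii)$}
Apply Theorem \ref{T2}, then Lemma \ref{Linc}$(ii)$ with $r=r_K$ and $\tau=q_KT$, then Lemma \ref{LS}. We get
\[
\|\Phi-\Phi(x)\|_{1,I}+\sqrt h\asymp\frac1{q_K}\log\Big(1+\frac h{|x-r_K|}\Big)+T+\sqrt h\asymp S(x,h).
\]
By $(ii)$, $\|\Phi-\Phi(x)\|_{1,I}\ge\osc_1(\Phi,I)\gg\sqrt h$. This proves $(i)$, and $(iii)$ follows from \eqref{split}.\qed

\subsection{Proof of Corollary \ref{C1}}
By Theorem \ref{T1}, $D_p\asymp_pS$. Put $h_k=1/(a_{k+1}q_k^2)$. The $k$th term of $S$ gives
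\begin{equation}\label{hk}
S(x,h_k)\gg1/q_k=\sqrt{h_ka_{k+1}}.
\end{equation}

$(i)$ By \eqref{cf1} and Legendre's theorem, the Diophantine condition means that $B=\sup_kq_k^{-1}h_k^{-\sigma}$ is finite. It is necessary by \eqref{hk}. Conversely, since $\log(1+z)\le z^\sigma/\sigma$, Lemma \ref{LS} gives
\[
S(x,h)\ll_\sigma Bh^\sigma+B\sum_{k>K}q_k^{-2\sigma}+\sqrt h\ll_\sigma(B+1)h^\sigma.
\]

$(ii)$ We use two classical facts \cite[Theorems 30 and 31]{Kh}. For $u_k>0$, the inequality $a_{k+1}\ge u_k$ holds infinitely often for almost all $x$ if $\sum1/u_k=\infty$, and for almost no $x$ otherwise. Also, there is $A>1$ such that, for almost all $x$, $q_{k+1}^2\le A^k$ for large $k$. Note that the integral in the statement converges if and only if $\sum_k\theta(A^k)^{-2}$ does, and likewise with $2$ in place of $A$.

In the divergent case, for almost every $x$ and every integer $n$, we have $a_{k+1}\ge n\theta(A^k)^2\ge n\theta(1/h_k)^2$ infinitely often, and \eqref{hk} concludes.

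In the convergent case, $k=o(\theta(2^{k-1})^2)$ by monotonicity. For almost every $x$, we have $a_{k+1}=o(\theta(2^{k-1})^2)$, and $a_{k+1}\le k^2$ for large $k$. As $1/h\ge q_K^2\ge2^{K-1}$, Lemma \ref{LS} gives, for small $h$,
\[
S(x,h)\ll\sqrt h\,\big(\sqrt{a_{K+1}}+\log K\big)=o\big(\sqrt h\,\theta(1/h)\big).
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{T3}}\label{ST3}

In this section implied constants may depend on $f$, $p$ and $\nu$.

\subsection{The convergent case}
Let $\nu(J)\le Af(|J|)$ and $L=N/4$. By concavity, the image of $\nu$ under $s\mapsto x+hs$ satisfies the hypothesis of Proposition \ref{Ptail} on $[x-8h,x+8h]$, with the gauge $16Af$. Hence
\[
\int\big(L\,U_L(x+hs)\big)^pd\nu(s)\ll1+\int_1^\infty\delta^{p-3}\int_\delta^\infty vf(e^{-v})\,dv\,d\delta\ll1,
\]
because $v\int_1^v\delta^{p-3}d\delta\ll w_p(v)$ for $v\ge2$.

For $|s_0|\le2$ and $v\ge2$, the set where $\big|\log|s-s_0|\big|>v$ has $\nu$-measure at most $2Af(e^{-v})$. Since $v^{p-1}\ll w_p(v)$, the hypothesis of Lemma \ref{Linc}$(i)$ holds with $B\ll1$. Assertion $(i)$ now follows from Proposition \ref{Pexp} and Lemmas \ref{Linc} and \ref{LS}.

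\subsection{The divergent case}
It is enough to find a finite measure $\nu_0$ on $[0,1]$ such that $\nu_0(J)\ll f(|J|)$ and
\begin{equation}\label{inf}
\int\Phi\Big(\frac{m+t}n\Big)^pd\nu_0(t)=\infty\qquad(m\in\Z,\ n\ge1).
\end{equation}
Indeed, normalize $\nu_0$ and let $\nu_n$ be its image under $t\mapsto s=(t+\lceil nx\rceil-nx)/2$. Then $\nu=\sum_{n\ge1}2^{-n}\nu_n$ belongs to $\mathcal M_f$, and $x+2s/n=(\lceil nx\rceil+t)/n$.

The lower bound in \eqref{size} remains true if $q$ is replaced by a larger number. Hence, if $q=q(r)$ is large in terms of $n$, and $|t-r|=e^{-v}$ with $v\ge q$,
\begin{equation}\label{aff}
g_{(m+r)/n}\Big(\frac{m+t}n\Big)\ge\frac{v-\log(2nq^2)}{2nq}\ge\frac v{4nq}.
\end{equation}

\smallskip
\emph{First case: $\sum_qqf(e^{-q})=\infty$.} As in \cite{BR}, we use exponentially well approximable numbers. Jarn\'ik's theorem, in the form given in \cite{BDV}, says the following. Suppose that $f(\rho)/\rho$ is monotonic and tends to $\infty$ as $\rho\to0$, that $\psi$ is decreasing, and that $\sum qf(\psi(q))=\infty$. Then the set of $t\in[0,1]$ such that $|t-r|<\psi(q(r))$ for infinitely many $r$ has infinite Hausdorff $f$-measure.

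These hypotheses hold with $\psi(q)=e^{-q}$. By Frostman's lemma \cite[Chapter II]{Ca}, a Borel set of positive Hausdorff $f$-measure carries a nonzero finite measure $\nu_0$ with $\nu_0(J)\ll f(|J|)$. By \eqref{aff}, for $\nu_0$-almost every $t$, infinitely many terms of $\Phi((m+t)/n)$ are at least $1/(4n)$. So \eqref{inf} holds.

\smallskip
\emph{Second case: $\sum_qqf(e^{-q})<\infty$.} Then $p\ge2$. Below, $Q$ runs over the powers of $2$. Let $B$ be a large constant. Let $\mathcal R$ be the set of rationals $r\in(0,1)$ with $q(r)\ge B$ such that
\[
|r-r'|>q(r')^{-3}\quad\text{for all }r'\in(0,1)\setminus\{r\}\text{ with }B\le q(r')\le q(r).
\]
For $Q\ge B$, this condition excludes $O(Q^2/B)$ rationals with denominator in $[Q,2Q)$, by \eqref{count}. So $\mathcal R$ contains $\gg Q^2$ of them. For $r\in\mathcal R$, let $\lambda_r$ be the Stieltjes measure $df(t-r)$ on $J_r=[r,r+e^{-q(r)}]$. Its mass is $f(e^{-q(r)})$, so $\nu_0=\sum_{r\in\mathcal R}\lambda_r$ is finite.

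Let $J$ be an interval of length $\rho\le1$ meeting some $J_r$. Among the $r\in\mathcal R$ such that $J_r$ meets $J$, let $r'$ have the least denominator $q'$. By concavity, $\lambda_{r'}(J)\le f(\rho)$. Any other such $r$ satisfies $q'^{-3}<|r-r'|\le\rho+e^{-q'}$, and therefore $|r-r'|\le2\rho$, since $B$ is large. By \eqref{count},
\[
\nu_0(J)\ll f(\rho)+\rho\sum_QQ^2f(e^{-Q})\ll f(\rho).
\]

Finally, let $\lambda$ be the measure on $(0,\infty)$ with $\lambda([v,\infty))=f(e^{-v})$. By \eqref{aff}, for a large $Q_n$,
\begin{align*}
\int\Phi\Big(\frac{m+t}n\Big)^pd\nu_0(t)&\gg_n\int v^p\sum_{Q_n\le Q\le v/2}Q^{2-p}\,d\lambda(v)\\
&\gg_n\int_{4Q_n}^\infty vw_p(v)\,d\lambda(v).
\end{align*}
The last integral is infinite, since Fubini's theorem gives
\[
\int_2^\infty w_p(v)f(e^{-v})\,dv\le\int_2^\infty vw_p(v)\,d\lambda(v).
\]
This proves \eqref{inf}.\qed

\section{Proof of Theorem \ref{T4}}\label{ST4}

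Here implied constants may depend on $p$. We write $\Delta_hu=u(\cdot+h)-u$ and $\|\cdot\|_p=\|\cdot\|_{L^p(0,1)}$. The main terms in the theorem increase with $h$ near $0$, so it suffices to prove the three formulae with $\|\Delta_h\Phi\|_p$ in place of $\omega_p(h)$.

\subsection{The case $p\ge2$}
By Lemma \ref{Lsep}, the arcs $|x-r|<1/(2q(r)N)$, for $q(r)\le N$, are disjoint, and $r_K=r$ on the arc around $r$. Put
\[
P_h(x)=\frac1{q(r)}\log\Big|\frac{x-r}{x+h-r}\Big|
\]
on that arc, and $P_h=0$ outside the arcs. For almost every $x$,
\[
|\Delta_h\Phi(x)-P_h(x)|\ll\sqrt h+U_{N/4}(x)+U_{N/4}(x+h).
\]
On the arcs this follows from Proposition \ref{Pexp}, as $T\le U_{N/4}(x)+O(\sqrt h)$. Outside the arcs we must also bound the logarithmic term of that proposition. If $q_K<N/4$, then $|x-r_K|\ge2h$, and this term is at most $2h/(q_K|x-r_K|)\le4\sqrt h$ in absolute value. If $q_K\ge N/4$, we use \eqref{model} and $0\le g_{r_K}\le U_{N/4}$.

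By \eqref{tailp}, $\|\Delta_h\Phi\|_p=\|P_h\|_p+O(\sqrt h)$. With $\varphi$ denoting Euler's function,
\begin{align*}
\|P_h\|_p^p&=h\sum_{q\le N}\frac{\varphi(q)}{q^p}\int_{|u|<N/(2q)}\big|\log|1+1/u|\big|^pdu\\
&=\kappa_ph\sum_{q\le N}\frac{\varphi(q)}{q^p}+O(h^{p/2}),
\end{align*}
since each integral equals $\kappa_p+O((q/N)^{p-1})$. For $p>2$ the last sum is $\zeta(p-1)/\zeta(p)+O(N^{2-p})$. For $p=2$ it is $3\pi^{-2}\log(1/h)+O(1)$. Moreover $\kappa_2=\pi^2$, because $\pi^{-1}\log|1+1/u|$ is the Hilbert transform of the indicator function of $[-1,0]$. Both formulae follow.

\subsection{The case $p<2$}\label{Slat}
Let $\Lambda\in\mathcal L$, and let $\mathbf v=(\xi,\eta)$ be a primitive vector of $\Lambda$ with $\eta>0$. There is a unique $(\xi',\eta')\in\Lambda$ with $\xi\eta'-\xi'\eta=1$ and $0\le\eta'<\eta$; put $y(\mathbf v)=\eta'/\eta$. For $0<\varepsilon<1$ and $|s|\le1$, define
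\[
F_\varepsilon(\Lambda,s)=\sum_{\substack{\mathbf v\text{ primitive}\\ \varepsilon\le\eta<1/\varepsilon}}\frac{G(y(\mathbf v),\xi\eta+s\eta^2)-G(y(\mathbf v),\xi\eta)}\eta.
\]
Only vectors with $|\xi|\le2/\varepsilon$ contribute, so the sum is finite. The function of Theorem \ref{T4} is
\[
F=\lim_{n\to\infty}F_{2^{-n}};
\]
we shall see that the limit exists almost everywhere. For the lattice
\[
\Lambda_{x,h}=\{(N(qx-b),\,q/N):\ b,q\in\Z\},
\]
the definitions give
\[
F_\varepsilon(\Lambda_{x,h},s)=N\sum_{\varepsilon N\le q(r)<N/\varepsilon}\Delta_{hs}g_r(x).
\]

\begin{lem}\label{Ltrunc}
For $1<p<2$, uniformly in $0<h\le1$ and $|s|\le1$,
\[
\|N\Delta_{hs}\Phi-F_\varepsilon(\Lambda_{\cdot,h},s)\|_p\ll\varepsilon^{2/p-1}.
\]
\end{lem}

\begin{proof}
By \eqref{tailp}, the denominators $q\ge N/\varepsilon$ contribute $O(\varepsilon)$. For $q=q(r)\le N$,
\[
\int_\R|\Delta_{hs}g_r(x)|^pdx\ll hq^{-p};
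\]
use \eqref{der} where $|x-r|\ge2h|s|$, and \eqref{model} with $\sqrt h\le1/q$ elsewhere. At any $x$, at most four of the $\Delta_{hs}g_r(x)$ with $Q\le q(r)<2Q$ are nonzero, and there are $O(Q^2)$ such $r$ modulo $1$. For $2Q\le N$, this block therefore contributes
\[
\ll N(hQ^{2-p})^{1/p}=(Q/N)^{2/p-1}.
\]
It remains to sum over $Q=2^{-i}\varepsilon N$, $i\ge1$.
\end{proof}

We now use the equidistribution of long closed horocycles \cite{Sa,EM}: if $x$ is uniform in $[0,1]$, the law of $\Lambda_{x,h}$ converges weakly to $\mu$ as $h\to0$. This route to limit laws is familiar from theta sums \cite{Ma}.

Almost every lattice has no nonzero vector on the lines $\xi=0$, $\eta=0$, $\eta=\varepsilon$, $\eta=1/\varepsilon$. Near such a lattice, the finitely many relevant vectors $\mathbf v$ and the numbers $y(\mathbf v)$ vary continuously. Since $0\le G(y,u)\le\log^+(1/|u|)$, the map $\Lambda\mapsto F_\varepsilon(\Lambda,\cdot)\in L^1(-1,1)$ is continuous there. For fixed $s$, excluding also the line $\xi+s\eta=0$, we see that $F_\varepsilon(\cdot,s)$ is continuous almost everywhere. Moreover \eqref{tailp} gives $\|F_\varepsilon(\Lambda_{\cdot,h},s)\|_2\ll1/\varepsilon$ when $\varepsilon N\ge1$.

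Consequently, for $1\le p<2$, the $L^p$ norms of $F_\varepsilon(\Lambda_{\cdot,h},s)$ and of $(F_\varepsilon-F_{\varepsilon'})(\Lambda_{\cdot,h},s)$ converge to the corresponding norms in $L^p(\mu)$. By Lemma \ref{Ltrunc},
\[
\|F_\varepsilon(\cdot,s)-F_{\varepsilon'}(\cdot,s)\|_{L^p(\mu)}\ll\varepsilon^{2/p-1}\qquad(\varepsilon'<\varepsilon,\ 1<p<2).
\]
Thus $F_{2^{-n}}(\cdot,s)$ converges almost everywhere for each $s$. It also converges in $L^p(\mu)$ for every $p<2$, uniformly in $s$.

Take $s=1$ in Lemma \ref{Ltrunc}, let $h\to0$, and then let $\varepsilon\to0$. Bounding $L^1$ norms by $L^{3/2}$ norms when $p=1$, we obtain
\[
N\|\Delta_h\Phi\|_p\to\|F(\cdot,1)\|_{L^p(\mu)}=C_p\qquad(1\le p<2).
\]
By Theorem \ref{T1}, $\omega_1(h)\ge\int_0^1D_1(x,h)\,dx\gg\sqrt h$, so $C_p\ge C_1>0$.

Lastly, put $H_\varepsilon(\Lambda)=\int_{-1/2}^{1/2}|F_\varepsilon(\Lambda,s)|\,ds$. This function is continuous almost everywhere, so $H_\varepsilon(\Lambda_{x,h})$ converges in law to $H_\varepsilon$. By Lemma \ref{Ltrunc},
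\[
\|ND_1(\cdot,h)-H_\varepsilon(\Lambda_{\cdot,h})\|_1\ll\varepsilon^{1/3}
\]
uniformly in $h$, while $H_\varepsilon\to\int_{-1/2}^{1/2}|F(\cdot,s)|\,ds$ in $L^1(\mu)$. The limit law follows.\qed

\section{Questions}\label{SQ}

For $p<2$, Theorem \ref{T4} has no error term, and $C_p$ is given only as an integral. What is the true order of $\omega_1(h)-C_1\sqrt h$, and does $C_1$ have a closed form?

Theorem \ref{T3} decides for which gauges $f$ the Brjuno numbers are Lebesgue points with respect to all the measures of $\mathcal M_f$. We do not know how to characterize the individual measures with this property.

\end{document}
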